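# Optimal Proximity Graphs in Doubling Metrics, and Logarithmic Greedy Search in Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Tao construct $(1+\epsilon)$-proximity graphs with $O(\epsilon^{-\lambda}n\log\Delta)$ edges and query time $O(\epsilon^{-\lambda}\log^2\Delta)$, where $\lambda$ is the doubling dimension and $\Delta$ the aspect ratio. Put $K=\min\{n,\epsilon^{-\lambda}\log\Delta\}$. We reduce the query time to $O(K\log n/\log K)$ and the construction time to $O(nK)$. We prove matching lower bounds on size and query time, which answers their open question on size negatively. In $\mathbb R^d$ we remove the aspect ratio from both size and query time. For fixed $d$ and $\epsilon$, plain greedy search on a graph of constant out-degree finds an approximate nearest neighbor in optimal $O(\log n)$ time from every start vertex.

## 1. Introduction

### Model

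We use the model of Lu and Tao [12]. Let $P$ be a set of $n\ge2$ points in a metric space $(\mathcal M,D)$ in which every ball is covered by $2^\lambda$ balls of half its radius. Let $\Delta\ge4$ bound the aspect ratio of $P$, and let $0<\epsilon\le1$. Logarithms have base 2 unless indicated. Hidden constants may depend on $\lambda$ or $d$.

For a query $q\in\mathcal M$, let $p^*$ be a nearest neighbor in $P$. Write $R(v)=D(v,q)$ and $r^*=R(p^*)$. A point $v\in P$ is an *ANN* if $R(v)\le(1+\epsilon)r^*$, and *bad* otherwise. Every bad $v$ satisfies
$$\epsilon R(v)/2\le R(v)-r^*\le D(v,p^*)\le 2R(v).\tag{1}$$

*Greedy search* on a directed graph with vertex set $P$ evaluates all out-neighbors of the current vertex. It hops to the one closest to $q$, provided this strictly decreases the distance. The graph is a *$(1+\epsilon)$-proximity graph* (PG) if, for every query and every start vertex, the search ends at an ANN. Equivalently, every bad vertex has an out-neighbor closer to $q$.

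The graph has *query time* $Q$ if the search always reaches an ANN within $Q$ distance evaluations. Each hop costs the out-degree of the vertex it leaves.

### Previous results

The best bounds we know of in this model are as follows, omitting $O(\cdot)$.

| Space | Edges | Query time |
|---|---|---|
| Doubling: Indyk–Xu [11], Lu–Tao [12] | $\epsilon^{-\lambda}n\log\Delta$ | $\epsilon^{-\lambda}\log^2\Delta$ |
| $\mathbb R^d$: Clarkson [6], as stated in [12] | $\epsilon^{-(d-1)/2}n\log(\Delta/\epsilon)$ | $\epsilon^{-(d+1)/2}\log(\Delta/\epsilon)\log\Delta$ |
| $\mathbb R^d$: Lu–Tao [12], randomized | $\epsilon^{-\lambda}n$ | $(\epsilon^{-\lambda}+\epsilon^{-(d-1)}\log n)\log^2\Delta$ |

For small $\epsilon$, the first query bound can be divided by $\log(1/\epsilon)$; see [8, Table 1]. Lu and Tao build their graphs in $\epsilon^{-\lambda}n\,\mathrm{polylog}(n\Delta)$ time. They prove a size lower bound of roughly $\epsilon^{-\lambda}n+n\log\Delta$ and ask whether it can be attained.

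Other results change the search procedure or restrict the queries.

- Arya and Mount [4] and Clarkson [6] use skip-list searches. For fixed $\epsilon$, their graphs have $O(n\log n)$ and $O(n\log\Delta)$ edges, with query times $O(\log^3n)$ and $O(\log\Delta\log n)$.
- Har-Peled, Raichel and Robson [10] obtain $O(\epsilon^{-d}n)$ edges and time $O(\epsilon^{-d}\log\Delta)$, using a fixed start and a different hopping rule.
- Giliberti, Har-Peled, Sauer and Vakilian [8] obtain time $O(\log n+\epsilon^{-d}\log(1/\epsilon))$ by adding external data structures. Their method extends to doubling metrics.
- For queries in $P$, Conroy et al. [7] obtain time $O(d\log n)$ with a rule that may move away from the query.
- For queries in $P$, Slivkins [13] obtains $O(\log n)$ greedy hops with degree $O(\log n\log\Delta)$ in doubling metrics. Papillon [1] obtains $O(\log_kn)$ hops with degree $k$ on a uniform ring.

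### New results

All our results concern unmodified greedy search, arbitrary queries and arbitrary start vertices. Put
$$K=\min\{n,\ \epsilon^{-\lambda}\log\Delta\}.$$

**Theorem 1.** For every integer $k\ge2$ there is a $(1+\epsilon)$-PG of maximum out-degree $O(\epsilon^{-\lambda}\log\Delta+k)$ on which greedy search reaches an ANN within $5\log_kn+6$ hops. It can be built deterministically in $O(n(\epsilon^{-\lambda}\log\Delta+k))$ time.

In particular, a PG with $O(nK)$ edges and query time $O(K\log n/\log K)$ can be built in $O(nK)$ time.

For the last statement take $k=\lceil K\rceil$, or the complete graph if $K=n$. The number of hops is then $O(\log n/\log\log n)$, however large $\Delta$ is.

**Theorem 2.** Fix $\gamma>0$ and an integer $2^\lambda\ge2$. For all $n\ge4$, $0<\epsilon\le1$ and $\Delta\ge4n^{(1+\gamma)/\lambda}$, there is a finite metric space of doubling dimension at most $\lambda$, with an $n$-point subset of aspect ratio at most $\Delta$, on which every $(1+\epsilon)$-PG has $\Omega(nK)$ edges and query time $\Omega(K\log n/\log K)$. The constants depend only on $\lambda$ and $\gamma$.

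Thus Theorem 1 is simultaneously optimal in size, query time and construction time. The condition on $\Delta$ is mild, since $\Delta=\Omega(n^{1/\lambda})$ always holds.

**Theorem 3.** Fix $d\ge2$. Every $n$-point set in Euclidean $\mathbb R^d$ has a $(1+\epsilon)$-PG with
$$\text{maximum out-degree } O\big(\epsilon^{-(d-1)/2}\log^2(2/\epsilon)\big),$$
$$\text{query time } O\big(\epsilon^{-(d-1)/2}\log^3(2/\epsilon)\,\log n\big).$$
It can be built deterministically in $\epsilon^{-d}n\,\mathrm{polylog}(\Delta/\epsilon)$ time.

For fixed $\epsilon$, this improves the query time of linear-size PGs from $O(\log n\log^2\Delta)$ to $O(\log n)$. Section 5 shows that this is optimal, and that the exponent $(d-1)/2$ cannot be lowered in either the degree bound or the query bound.

Below, $B(x,r)=\{p\in P:D(x,p)\le r\}$. We use the standard packing bound: for $A\ge1$, an $r$-separated set in a ball of radius $Ar$ has $O(A^\lambda)$ points, and $O(A^d)$ points in $\mathbb R^d$. In particular $\log n=O(\log\Delta)$. Other notation is local to each section.

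## 2. Proof of Theorem 1

We start from net edges as in [12], but redirect them so that each point represents at most two clusters. This device comes from bounded-degree spanners [3]. Each point can then afford a constant number of shortcut sets, which resemble Thorup–Zwick bunches [14].

### 2.1 Clusters and hosts

Choose nested sets $Y_i\supseteq Y_{i+1}$ for $i\in\mathbb Z$, where $Y_i$ is a maximal subset of $P$ with pairwise distances greater than $8^i$. The parent of a point of $Y_{i-1}$ is a nearest point of $Y_i$. The descendants of $y\in Y_i$ form the *level-$i$ cluster* $C$ with *center* $y$. As in net-trees [9],
$$B(y,8^i/4)\subseteq C\subseteq B(y,\tfrac87\cdot 8^i).\tag{2}$$
The second inclusion is a geometric sum. For the first, the level-$(i-1)$ ancestor of a point of $B(y,8^i/4)$ lies within $8^i/4+8^i/7<8^i/2$ of $y$, so its parent is $y$.

The distinct clusters form a tree in which every internal node has at least two children. Number the points $1,\dots,n$ in depth-first order, so that clusters are intervals. The *host* of a singleton is its point. The host of any other cluster is the last point of its first child.

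A non-singleton cluster with host $x$ is the smallest cluster containing $x$ and $x+1$. Hence each point hosts at most two distinct clusters. A *level-$i$ host* is the host of a level-$i$ cluster.

Let $U_i(p)$ be the union of the level-$i$ clusters whose centers lie within $3\cdot8^i$ of $p$. It is a union of $O(1)$ intervals, and
$$B(p,8^i)\subseteq U_i(p)\subseteq B(p,8^{i+1}).\tag{3}$$
Define the family of sets
$$\mathcal U(p)=\{U_{i+4}(p): p\text{ is a level-}i\text{ host}\}.$$
Taking $i$ very small shows that $\{p\}\in\mathcal U(p)$.

**Lemma 4.** $\mathcal U(p)$ has $O(1)$ members.

*Proof.* Suppose $C\ni p$ is a cluster at both levels $j-1$ and $j+2$, with center $y$ at level $j+2$. Its diameter is at most $3\cdot8^{j-1}$, so by (2) and (3),
$$C\subseteq U_j(p)\subseteq B(p,8^{j+1})\subseteq B(y,8^{j+2}/4)\subseteq C.$$
The levels $i$ at which a given set $C$ is a cluster form an interval. Therefore $U_{i+4}(p)=C$ for all but $O(1)$ of them. Finally, $p$ hosts at most two sets $C$. ∎

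### 2.2 The graph

Let $\kappa$ be the least integer with $\eta:=8^{-\kappa}\le\epsilon/64$. Note that $\kappa\ge2$.

**Base edges.** For every $i$, join $p$ to each level-$i$ host $y$ with
$$8^{i+\kappa}\le D(p,y)\le8^{i+\kappa+2}.$$
Only $O(\log\Delta)$ levels contribute. Each contributes $O(\epsilon^{-\lambda})$ edges, by packing the cluster centers.

**Shortcuts.** For $j\ge0$, let $T_j$ be the set of points whose number is divisible by $k^j$. Then $T_0=P$, and $T_J=\emptyset$ for $J=\lfloor\log_kn\rfloor+1$. Define
$$E_j(p)=\bigcup\big\{T_j\cap U_i(p)\ :\ i\in\mathbb Z,\ T_{j+1}\cap U_{i+2}(p)=\emptyset\big\}.$$
The sets $U_i(p)$ are nested, and an interval that avoids $T_{j+1}$ contains fewer than $k$ points of $T_j$. So $|E_j(p)|=O(k)$.

Say that $p$ *serves* $j$ if some member of $\mathcal U(p)$ meets $T_j$ but not $T_{j+1}$. Whenever $p$ serves $j$, join $p$ to every point of $E_j(p)\setminus\{p\}$. By Lemma 4 this adds $O(k)$ edges per point.

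### 2.3 The walk

Let $p_0,p_1,\dots$ be a greedy walk, and let $R_t=R(p_t)$. Suppose $p_t$ is bad. Choose $i$ with
$$2\cdot8^{i+\kappa}\le D(p_t,p^*)<16\cdot8^{i+\kappa}.$$
The host of the level-$i$ cluster containing $p^*$ lies within $3\cdot8^i\le3\eta R_t$ of $p^*$, and is a base neighbor of $p_t$. Hence
$$R_{t+1}\le r^*+3\eta R_t<R_t,\tag{4}$$
where the last inequality uses (1). So the graph is a PG.

Call time $t$ *far* if $R_t>2r^*$. If $p_t$ is bad and $t$ is not far, then $p_{t+1}$ is an ANN by (4). It therefore suffices to show that there are at most $5J$ far times. If $t+1$ is far, then (4) gives
$$R_{t+1}\le6\eta R_t\le R_t/10.\tag{5}$$

Let $\delta_j=D(q,T_j)$, with $\delta_J=\infty$. Every far time belongs to one *stage* $j\in\{0,\dots,J-1\}$, defined by $\delta_j<R_t\le\delta_{j+1}$. We claim that a stage contains at most five far times.

Suppose instead that $t-3,\dots,t+2$ are all far and in stage $j$. By (5),
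$$B(q,999R_t)\cap T_{j+1}=\emptyset.\tag{6}$$
Let $x$ be a point of $T_j$ nearest to $q$. Put $y=p_{t+1}$ and $\ell=D(p_t,y)$. Then
$$0.9R_t\le\ell\le1.1R_t,\qquad 0<D(y,x)\le2R_{t+1}.$$
We first show that $y$ serves $j$.

*Case 1: the hop to $y$ uses a base edge of level $i$.* Then
$$D(y,x)\le12\eta R_t\le14\eta\ell\le8^{i+4},$$
so $x\in U_{i+4}(y)$. Also $8^{i+5}\le8^3\ell<600R_t$, so $U_{i+4}(y)$ avoids $T_{j+1}$ by (3) and (6). Thus $y$ serves $j$.

*Case 2: the hop uses a shortcut.* Then $y\in T_{j'}\cap U_i(p_t)$ and $T_{j'+1}\cap U_{i+2}(p_t)=\emptyset$ for some $i,j'$. We have $D(p_t,x)\le2R_t\le8\ell\le8^{i+2}$, so $x\notin T_{j'+1}$. This forces $j\le j'$, and hence $y\in T_j$. By (6), $y\notin T_{j+1}$. Since $\{y\}\in\mathcal U(y)$, again $y$ serves $j$.

Now choose $i$ with $8^{i-1}<D(y,x)\le8^i$. Then $x\in U_i(y)$ and
$$8^{i+3}<8^4\cdot2R_{t+1}<820R_t.$$
By (3) and (6), $U_{i+2}(y)$ avoids $T_{j+1}$. So $x\in E_j(y)$, which gives $R_{t+2}\le\delta_j$. This contradiction proves the claim and the hop bound.

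### 2.4 Construction time

Estimate the diameter within a factor of 2 using the distances from one point. Build the nets from that scale downward until $Y_i=P$, which takes $O(\log\Delta)$ levels. For each $p$, maintain the constant-size list $Y_i\cap B(p,3\cdot8^i)$.

To obtain $Y_i$, start with $Y_{i+1}$ and scan $P$, accepting a point if no accepted point lies within $8^i$. Store each accepted point with its parent. An accepted point within $3\cdot8^i$ of $p$ has its parent in the previous list of $p$, and each parent has $O(1)$ children. So a level takes $O(n)$ time.

The same parent-to-child procedure computes $Y_i\cap B(p,8^{i+\kappa+3})$ in $O(\epsilon^{-\lambda})$ time per point and level. These lists give the base edges. The last list also covers all lower levels, where every cluster is a singleton.

Finally, $U_i(p)$ is stored as $O(1)$ intervals, so testing whether it meets $T_j$ takes constant time. The served indices and the shortcuts of $p$ are therefore found in $O(\log\Delta+k)$ time. This proves Theorem 1. ∎

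## 3. Proof of Theorem 2

We place a hidden-neighbor gadget, in the spirit of [9] and [12, §4], at many scales of a tree metric like that of [12, §3]. All queries belong to one fixed space, with no loss in doubling dimension.

**The space.** First assume $\epsilon\le1/4$. Set
$$b=2^\lambda,\quad h=\lceil\log_bn\rceil,\quad a=\min\{h,\lfloor\log(1/\epsilon)\rfloor-2\},$$
$$m=\min\{b^a,\lfloor n/2\rfloor\},\qquad t=\min\big\{\lfloor\log_8(2\Delta/n^{1/\lambda})\rfloor,\ \lfloor n/(2m)\rfloor\big\}.$$
We have $m=\Theta(\min\{n,\epsilon^{-\lambda}\})$. The first term defining $t$ is at least 1 and is $\Omega(\log\Delta)$. Therefore $K_0:=tm$ satisfies $K_0\le n/2$ and $K_0=\Omega(K)$.

For distinct nonnegative integers $x,y$, let $u(x,y)=2^j$, where $j\ge0$ is the highest position at which their base-$b$ digits differ. This is an ultrametric.

The space $\mathcal M$ consists of a *core* $\{0,\dots,n-K_0-1\}$ and one gadget for each $i\in\{h+3,h+6,\dots,h+3t\}$. Gadget $i$ consists of the points
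$$w_{i,s}=b^{i-2}+s\,b^{i-2-a},\qquad q_{i,s}=b^i+s\,b^{i-2-a}\qquad(0\le s<m).$$
Call $w_{i,s}$ and $q_{i,s}$ *partners*. Let $D=u$, except that
$$D(w_{i,s},q_{i,s})=(1-\epsilon)2^i.$$
The set $P$ consists of the core and all the $w_{i,s}$. It has $n$ points, minimum distance at least 1, and diameter $2^{h+3t-2}\le\Delta$.

**Triangle inequality.** A triangle has at most one shortened side. Let that side join partners $w,q$ of gadget $i$, and let $x$ be the third point. We need only check that $|u(x,w)-u(x,q)|\le(1-\epsilon)2^i$. If the two distances differ, the larger equals $u(w,q)=2^i$. The smaller is at least $2^{i-2-a}\ge\epsilon2^i$, as required.

**Doubling dimension.** A $u$-ball of radius $r\ge1$ splits, according to digit $\lfloor\log r\rfloor$, into at most $b$ sets of diameter at most $r/2$. Balls with $r<1$ are singletons. Since $D\le u$, this handles every $D$-ball that equals the corresponding $u$-ball.

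Any other $D$-ball has its center $x$ in some gadget $i$ and has radius $r\in[(1-\epsilon)2^i,2^i)$. It consists of the partner of $x$ and the set $\{z\in\mathcal M:u(x,z)\le2^{i-1}\}$. Every point of this set has digit 0 in position $i-1$, so the set has diameter at most $2^{i-2}\le r/2$. Two balls of radius $r/2$ suffice.

**Size.** Consider the query $q_{i,s}$. Its partner is at distance $(1-\epsilon)2^i$. Every other point of $P$ is at distance at least $2^i$, with equality for core points. So each core point is bad, and $w_{i,s}$ is the only point of $P$ closer to the query.

Thus every core point has an edge to all $K_0$ points $w_{i,s}$. This gives at least $K_0n/2=\Omega(nK)$ edges.

If $\epsilon>1/4$, take $a=0$, omit the points $q_{i,s}$, and use $w_{i,0}$ itself as the query. Again it is the only point closer to the query than a core point. Since $\epsilon^{-\lambda}=O(1)$, the same conclusions hold.

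**Query time.** Suppose the query time is $Q$. Start at vertex $0$, and take any core point as the query. The search must reach that very point. It stays in the core, because the core has diameter at most $2^{h-1}$ and is at distance at least $2^{h+1}$ from the rest of $P$.

Every vertex that the search leaves within its budget has out-degree between $K_0$ and $Q$. So the search makes at most $Q/K_0$ hops, with at most $Q$ choices at each. It must be able to reach all core points, and hence
$$(Q+1)^{Q/K_0}\ge n/2.$$
If $Q\le K^2$, this gives $Q=\Omega(K\log n/\log K)$. If $Q>K^2$, the same bound follows from $K=\Omega(\log n)$. ∎

## 4. Proof of Theorem 3

A vertex of bounded degree can have edges at only a few scales. If one of them matches its distance to $p^*$, a hop makes constant-factor progress. Otherwise the walk has to find the right scale through much shorter hops. We arrange for these short hops to perform a weighted binary search over scales.

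In this section, $\kappa$ is the least integer with $\eta:=8^{-\kappa}\le2^{-20}\epsilon$, so $\kappa\ge7$. Put
$$L=3\kappa=\Theta(\log(2/\epsilon)),\qquad c=\epsilon^{-(d-1)/2}.$$
We construct a PG of out-degree $O(cL^2)$ on which every greedy walk visits $O(L\log n)$ bad vertices.

We use one external result.

**Kernel theorem** [2, 5]. For a finite nonempty $X\subset\mathbb R^d$ and $0<\delta<1$, there is a nonempty subset $Z\subseteq X$ of size $O(\delta^{-(d-1)/2})$ such that every affine function $\phi$ satisfies
$$\max_Z\phi\ge\max_X\phi-\delta\big(\max_X\phi-\min_X\phi\big).$$
Such a *$\delta$-kernel* can be computed deterministically in $O(|X|+\delta^{-(d-1)})$ time.

### 4.1 The graph

**Weighted nets.** Scale $P$ so that its minimum distance is $8^{2L}$. Let $Y_0=P$, and give every point mass 1.

To obtain $Y_{i+1}$, scan $Y_i$ in order of nonincreasing mass. If an already kept point lies within $8^{i+1}$ of the scanned point, it becomes the parent of the scanned point. Otherwise keep the scanned point, as its own parent. After the scan, each kept point receives the total mass of its children.

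Write $\mathrm{anc}_i(p)$ for the ancestor of $p$ in $Y_i$. Then:

- **(N1)** Distinct points of $Y_i$ are more than $8^i$ apart, and $\|p-\mathrm{anc}_i(p)\|\le2\cdot8^i$.
- **(N2)** As $i$ grows, $\mathrm{anc}_i(p)$ changes at most $\log n$ times, since each change at least doubles its mass.

The *height* of $v$ is $\tau(v)=\sup\{i:v\in Y_i\}\ge2L-1$. Exactly one point, the *root*, has infinite height. Let $\pi_i(v)$ be a point of $Y_i$ nearest to $v$. By (N1), $\|v-\pi_i(v)\|\le2\cdot8^i$, and
$$y\in Y_i,\ \|v-y\|\le8^i/2\quad\Longrightarrow\quad\pi_i(v)=y.\tag{7}$$

**Fans.** These combine cones, as in [4], with convex approximation, as in [6]. Define
$$V_i(v)=\{x\in Y_i:\ 8^{i+\kappa}\le\|x-\pi_i(v)\|\le8^{i+\kappa+2}\}.$$
For every power of two $\theta\in[\sqrt\epsilon/64,1]$, partition the unit sphere into $O(\theta^{-(d-1)})$ cells of diameter at most $\theta$. A *color* $\chi$ is one such cell together with its value of $\theta$. There are $O(c)$ colors.

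With $y=\pi_i(v)$, let $V_i^\chi(v)$ consist of the $x\in V_i(v)$ whose direction from $y$ lies in $\chi$. If this set is nonempty, map it by the inversion $x\mapsto(x-y)/\|x-y\|^2$ and take a $\delta$-kernel of the image, with $\delta=2^{-22}\epsilon/\theta^2$. Let $Z_i^\chi(v)$ be the preimage of that kernel.

For an integer $s\ge0$, the *fan* $F(v,s)$ is the union of:

- the sets $Z_i^\chi(v)$, for each color $\chi$ and the first three levels $i\ge s$ with $V_i^\chi(v)\ne\emptyset$ (or all such levels, if there are fewer);
- the set $V_s(v)\cap Y_{s+\kappa}$, which has $O(1)$ points.

The levels used here, including $s$ itself, are the *keys* of the fan. A fan has $O(c)$ keys. It has $O(cL)$ points, because each value of $\theta$ contributes $O(c)$. Directly from the definition:

- **(H)** If $b$ is a key of $F(v,s')$ and $s'\le s\le b$, then $b$ is a key of $F(v,s)$.

**A search structure on levels.** Fix $y\in P$. For $0<i<\tau(y)$, the *weight* $w_y(i)$ is the number of $x\in P$ with $8^i<\|x-y\|\le8^{i+1}$. The total weight is at most $W_y:=|B(y,8^{\tau(y)})|$.

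We define sets of integers $M_0\subseteq M_1\subseteq\cdots$, which depend on $y$. A *gap* of $M_j$ is a maximal interval of its complement. Let
$$M_0=\{i:i\le0\text{ or }i\ge\tau(y)\}.$$
The set $M_{j+1}$ consists of:

1. all integers within $L$ of $M_j$;
2. all integers within $L$ of a key of $F(y,m+L)$, for some $m\in M_j$ with $m\ge0$;
3. one weighted median of each gap of $M_j$ that has positive weight.

The *depth* $\mathrm{dep}_y(i)$ is the least $j$ with $i\in M_j$.

**Lemma 5.**

(a) Integers at distance at most $L$ have depths differing by at most 1.

(b) If $w_y(i)>0$, then $\mathrm{dep}_y(i)\le1+\log(W_y/w_y(i))$.

(c) Each gap of $M_j$ contains at most $\beta=O(cL)$ elements of $M_{j+1}$.

*Proof.* Rule 1 gives (a). By rule 3, every gap of $M_j$ has weight at most $W_y/2^j$, which gives (b).

For (c), let $\alpha$ be the least element of the gap. Rules 1 and 3 add $O(L)$ elements to it. In rule 2, an $m$ above the gap adds only integers that are at least $m$. For $m<\alpha$, property (H) shows that each key of $F(y,m+L)$ is either less than $\alpha+L$ or a key of $F(y,\alpha+L)$. In total, these keys add $O(cL)$ elements to the gap. ∎

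Let $0<k<\tau(y)$ and $j=\mathrm{dep}_y(k)\ge1$. Let $k'$ and $k''$ be the first elements after $k$ of $M_{j-1}$ and $M_{j-2}$, respectively. Here $M_{-1}=M_0$, and a missing element is taken to be $\infty$. Consider the two sorted lists
$$M_j\cap[k,k')\qquad\text{and}\qquad M_{j-1}\cap[k',k'').\tag{8}$$
Each has at most $\beta$ elements. The set $\Pi_y(k)$ of *pointers* consists of the 1st, 2nd, 4th, 8th, … elements of each list, together with $k''$ if it is finite. Thus $k\in\Pi_y(k)$, and $|\Pi_y(k)|=O(\log\beta)=O(L)$.

**Edges.** Each vertex has a set of *start levels*. The root has the single start level $L$. For any other vertex $v$, let $k=\tau(v)$, and call $y=\pi_{k+L}(v)$ the *guide* of $v$. The start levels of $v$ are:

- the level $L$, and all levels in $[k-L,k+L]$;
- the level $\tau(y)$, if it is finite;
- the levels $m+L$ for $m\in\Pi_y(k)$.

Join $v$ to every point of $F(v,s)$, for each start level $s$. There are $O(L)$ start levels, so the out-degree is $O(cL^2)$.

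### 4.2 One hop

Fix a query $q$. Define the *gain*
$$g(x,x')=\|x-q\|^2-\|x'-q\|^2.$$
For a bad vertex $v$, put $R=R(v)$ and $G(v)=g(v,p^*)$. Call an integer $a$ *valid* for $v$ if
$$2\cdot8^{a+\kappa}\le\|v-p^*\|\le32\cdot8^{a+\kappa}.$$
There is either one valid level or two consecutive ones. By our scaling they exceed $L$. From (1), every valid $a$ satisfies
$$\epsilon R^2/2\le G(v)\le R^2,\qquad \eta R\le\epsilon R/64\le8^{a+\kappa}\le R.\tag{9}$$

**Lemma 6.** Let $a$ be valid for a bad vertex $v$. Then $\mathrm{anc}_a(p^*)\in V_a(v)$. Moreover, for each $0\le s\le a$, some $f\in F(v,s)$ satisfies
$$g(v,f)\ge2^{-15}\,8^{s-a}\,G(v).$$

*Proof.* Write $G=G(v)$, $y_i=\pi_i(v)$, $y=y_a$ and $x=\mathrm{anc}_a(p^*)$. The distance $\rho=\|x-y\|$ differs from $\|v-p^*\|$ by at most $4\cdot8^a$. Hence $x\in V_a(v)$.

For points $z,z'$ within $3R/2$ of $q$, we have $|g(z,z')|\le3R\|z-z'\|$. So for all $i\le a$,
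$$|g(v,y_i)|\le6R\cdot8^i\le6\eta R^2\le2^{-16}G.\tag{10}$$
Likewise $|g(x,p^*)|\le2^{-16}G$. It follows that $g(y,x)\ge G/2\ge\epsilon R^2/4$.

Put $e=(x-y)/\rho$ and $h=\langle e,q-y\rangle$, so that $h\le2R$. The identity $2\rho h=g(y,x)+\rho^2$ gives
$$h\ge\sqrt{g(y,x)}\ge\sqrt\epsilon R/2,\qquad h\ge\rho/2,\qquad h\ge G/(4\rho).$$
Choose the power of two $\theta$ with $h/(32R)<\theta\le h/(16R)$. It lies in $[\sqrt\epsilon/64,1]$. Let $\chi$ be its cell containing $e$. For all $e'\in\chi$ and $i\le a$,
$$|\langle e',q-y_i\rangle-h|\le2R\theta+4\eta R\le h/4.\tag{11}$$
Note that $x\in V_a^\chi(v)$.

*Case 1: $a$ is among the first three levels $i\ge s$ with $V_i^\chi(v)\neq\emptyset$.* The function
$$\phi(f)=\frac{g(y,f)}{\|f-y\|^2}=2\Big\langle\frac{f-y}{\|f-y\|^2},\,q-y\Big\rangle-1$$
is affine in the inverted point. Every $f\in V_a^\chi(v)$ has $\|f-y\|\ge\rho/64$. So (11) gives $0\le\phi+1\le160h/\rho$ on this set. Also
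$$\phi(x)\ge\frac{\epsilon R^2}{8h\rho},\qquad \delta=\frac{2^{-22}\epsilon}{\theta^2}\le\frac{2^{-12}\epsilon R^2}{h^2}.$$
The kernel error is therefore at most $160\delta h/\rho\le\phi(x)/2$. Some $f\in Z_a^\chi(v)$ has $\phi(f)\ge\phi(x)/2$, and so
$$g(y,f)\ge2^{-13}g(y,x)\ge2^{-14}G.$$
By (10), $g(v,f)\ge2^{-15}G$.

*Case 2: otherwise.* The first such level $i$ satisfies $s\le i\le a-3$. Take any $f\in Z_i^\chi(v)$, and put $\rho'=\|f-y_i\|$. Then $8^{i+\kappa}\le\rho'\le\rho/8\le h/4$. By (11),
$$g(y_i,f)\ge\rho'(3h/2-\rho')\ge\rho'h.$$
By (10), $|g(v,y_i)|\le6\eta R\rho'\le\rho'h/2$. Hence
$$g(v,f)\ge\frac{\rho'h}{2}\ge\frac{\rho'G}{8\rho}\ge\frac{8^{i-a}G}{512}.\qquad∎$$

Since $L$ is always a start level, every bad vertex has an out-neighbor of positive gain. The graph is therefore a PG.

**Lemma 7.** Let $a$ be valid for a bad vertex $v$, and let $s$ be the largest start level of $v$ that is at most $a$. Let $v'$ be the next vertex of the walk. There is a level $b$ such that:

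(a) $s-\kappa-2\le b\le\tau(v')$ and $\|v-v'\|\le8^{b+\kappa+3}$;

(b) if $s\le b\le a$, then $b$ is a key of $F(v,s)$.

If $s=a$, then also $g(v,v')\ge2^{-15}G(v)$.

*Proof.* We have $v'\in V_b(v)$, where $b$ is a key of $F(v,s')$ for some start level $s'\le b$. This gives $b\le\tau(v')$ and the distance bound. If $s\le b\le a$, then $s'\le s$ by the choice of $s$, and (H) gives (b).

Greedy search maximizes the gain. So by Lemma 6,
$$2R\|v-v'\|\ge g(v,v')\ge2^{-15}8^{s-a}G(v).$$
With (9), this yields $\|v-v'\|\ge2^{-17}\epsilon\,8^{s+\kappa}\ge8^{s+1}$. Hence $b\ge s-\kappa-2$. ∎

Call a bad vertex $v$:

- *medium* if some valid level lies in $[\tau(v)-L,\tau(v)+L]$;
- *low* if $\tau(v)<a-L$ for every valid $a$;
- *high* if $\tau(v)>a+L$ for every valid $a$.

These cases are exhaustive. The root, if it is bad, is high.

At a medium vertex, Lemma 7 applies with $s=a$. Thus $G$ shrinks by a constant factor, and $\tau(v')\ge a-\kappa-2$. If $v'$ is bad, then (9) shows that its valid levels are at most $a+\kappa\le\tau(v')+L$. Therefore **a medium vertex is never followed immediately by a low vertex.**

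### 4.3 High and medium vertices

For a high vertex $y$, put $N_y=|B(p^*,\epsilon R(y)/64)|\ge1$.

**Lemma 8.** A walk has $O(\log n)$ high vertices and $O(L\log n)$ medium vertices. Moreover, $\sum_y\log(W_y/N_y)\le2\log n$, where the sum runs over its high vertices.

*Proof.* Let $y_1,y_2,\dots$ be the high vertices in order, and put $R_j=R(y_j)$. By (9), $8^{\tau(y_j)}>R_j/\eta$. Since $\|y_j-y_{j+1}\|\le2R_j$, property (N1) forces
$$8^{\tau(y_{j+1})}<2R_j,\qquad\text{and hence}\qquad R_{j+1}<2\eta R_j.\tag{12}$$
Consequently
$$W_{y_{j+2}}\le|B(p^*,4R_{j+1})|\le|B(p^*,8\eta R_j)|\le N_{y_j}.$$
The sum telescopes separately over odd and even $j$, which gives the bound $2\log n$.

Now fix a valid level $a$ for each high or medium vertex $v$. For a medium vertex, choose it within $L$ of $\tau(v)$. Call $i$ a *breakpoint* if $\mathrm{anc}_i(p^*)\ne\mathrm{anc}_{i+1}(p^*)$. By (N2) there are at most $\log n$ breakpoints.

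If $[a,a+L]$ contains a breakpoint $i$, charge $v$ to $i$. By (9),
$$8^{i-2\kappa}\le R(v)\le8^{i+2\kappa}.$$
By (12), only $O(1)$ high vertices lie in this range. The values of $G$ in this range vary by a factor of $2^{O(L)}$, so only $O(L)$ medium vertices lie in it.

If $[a,a+L]$ contains no breakpoint, then $z=\mathrm{anc}_a(p^*)$ belongs to $Y_{a+L}$. If $v$ is medium, then $z\in V_a(v)\cap Y_{a+\kappa}\subseteq F(v,a)$, so $z$ is an out-neighbor of $v$. If $v$ is high, then $v,z\in Y_{a+L}$ and $\|v-z\|<8^{a+L}$, so $v=z$.

In either case, all later vertices are at least as close to $q$ as $z$ is. Let $i$ be the least level with $\mathrm{anc}_i(p^*)=z$. Every later bad vertex $v'$ satisfies
$$\epsilon R(v')/2\le R(v')-r^*\le2\cdot8^i.$$
By (9), its valid levels are less than $i$. So different uncharged vertices give different ancestors $z$, and there are at most $1+\log n$ of them. ∎

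### 4.4 Low vertices

A *run* is a maximal sequence $v_1,v_2,\dots$ of consecutive low vertices of the walk. Write $k_t=\tau(v_t)$. If the run begins the walk, its *origin* $o$ is $v_1$. Otherwise its origin is the preceding vertex, which must be high.

**Lemma 9.** The heights $k_t$ strictly increase, and $\|v_t-o\|\le2\cdot8^{k_t+\kappa+3}$. There is a single level $a$ that is valid for $o$ and for all $v_t$.

*Proof.* At $v_t$, the start level $k_t+L$ lies below every valid level. Lemma 7 gives $k_{t+1}\ge k_t+L-\kappa-2>k_t$. It also bounds the length of the hop entering $v_t$ by $8^{k_t+\kappa+3}$. Summing these lengths gives the distance bound.

Since $v_t$ is low, this bound is at most $8^{3-L}\|v_t-p^*\|$. So the level $a$ with
$$3\cdot8^{a+\kappa}\le\|o-p^*\|<24\cdot8^{a+\kappa}$$
is valid for $o$ and for every $v_t$. ∎

Fix this $a$, and put $\hat a=a-L$. Then $k_t<\hat a$ throughout the run.

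**Lemma 10.** Let $y\in P$ satisfy $\tau(y)>a$. Suppose that $\|v_t-y\|\le8^{k_t+\kappa+4}$ for all $t\ge t_0$ in the run. Then this part of the run has $O(L\log n)$ vertices.

If the origin $o$ is high, the entire run has $O\big(L(1+\log(W_o/N_o))\big)$ vertices.

*Proof.* Write $\mathrm{dep}$ for $\mathrm{dep}_y$, and consider $t\ge t_0$.

*Step 1: each hop follows a pointer.* By (7), $\pi_i(v_t)=y$ for $k_t+L\le i\le a$. So $y$ is the guide of $v_t$, and $V_i^\chi(v_t)=V_i^\chi(y)$ at these levels.

Let $m$ be the largest element of $\Pi_y(k_t)$ that is at most $\hat a$. Since $m\ge k_t$ and $\tau(y)>a$, the largest start level of $v_t$ not exceeding $a$ is $s=m+L$. We claim that if $v_{t+1}$ belongs to the run, then
$$k_{t+1}>m\qquad\text{and}\qquad\mathrm{dep}(k_{t+1})\le\mathrm{dep}(m)+1.\tag{13}$$

Take $b$ from Lemma 7. Then $m<s-\kappa-2\le b\le k_{t+1}<a$, which gives the first inequality. The points $v_{t+1}$ and $y$ are distinct members of $Y_{k_{t+1}}$, so
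$$8^{k_{t+1}}<\|v_{t+1}-y\|\le8^{b+\kappa+3}+8^{k_t+\kappa+4}\le2\cdot8^{b+\kappa+3}.$$
Hence $b\le k_{t+1}\le b+\kappa+3$.

If $b<s$, then $k_{t+1}$ is within $L$ of $s$. If $b\ge s$, then $b$ is a key of $F(v_t,s)$. It is then also a key of $F(y,s)$, because the colored sets agree at levels $s,\dots,b$. In both cases $k_{t+1}$ is within $L$ of a key of $F(y,m+L)$. Rule 2 now gives (13).

If $o$ is high, Lemma 9 lets us take $y=o$ and $t_0=1$. The only start level of $o$ not exceeding $a$ is $L$. Apply the same argument to the hop from $o$, with $m=0$ and $\|v_1-o\|\le8^{b+\kappa+3}$. It gives
$$\mathrm{dep}_o(k_1)\le1.\tag{14}$$

*Step 2: counting hops.* Let $\mu_t$ be the minimum depth of a level in $[k_t,\hat a]$. It is nondecreasing in $t$, and $1\le\mu_t\le\mathrm{dep}(\hat a)$. Put $j=\mathrm{dep}(k_t)$, and let $k',k''$ be as in (8) for $k=k_t$.

If $\mu_t\le j-2$, then $k''\le\hat a$, so $m=k''$. By (13), $\mathrm{dep}(k_{t+1})\le j-1$.

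Otherwise $\mu_t\in\{j,j-1\}$. If $\mu_t=j$, then $\hat a<k'$. If $\mu_t=j-1$, then $k'\le\hat a<k''$. The levels of depth $\mu_t$ in $[k_t,\hat a]$ thus form a nonempty prefix of the first or second list in (8), respectively. The pointer $m$ is the element of this prefix whose position is the largest power of two. By (13), fewer than half of the prefix remains in $[k_{t+1},\hat a]$. Also
$$\mathrm{dep}(k_{t+1})\le\mu_t+1\le\mu_{t+1}+1,$$
so all later hops in the run are of this second kind.

There are at most $\mathrm{dep}(k_{t_0})$ hops of the first kind. For each value of $\mu_t$, there are at most $1+\log\beta=O(L)$ hops of the second kind. The number of vertices is therefore
$$O\big(\mathrm{dep}(k_{t_0})+L\cdot\mathrm{dep}(\hat a)\big).\tag{15}$$

*Step 3: bounding the depths.* We have $8^{k_{t_0}}<\|v_{t_0}-y\|\le8^{k_{t_0}+\kappa+4}$. So some level within $L$ of $k_{t_0}$ has positive weight. By Lemma 5, $\mathrm{dep}(k_{t_0})=O(\log n)$.

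Next let $A=B(p^*,8^{a+\kappa})$. Since $\|v_{t_0}-y\|\le8^a$ and $a$ is valid for $v_{t_0}$, every $x\in A$ satisfies
$$\tfrac12\cdot8^{a+\kappa}\le\|x-y\|\le34\cdot8^{a+\kappa}.$$
For some $i\in\{a+\kappa-1,\,a+\kappa,\,a+\kappa+1\}$, at least $|A|/3$ of these distances lie in $(8^i,8^{i+1}]$. This level is within $2L$ of $\hat a$. It either belongs to $M_0$ or has weight at least $|A|/3$. By Lemma 5, $\mathrm{dep}(\hat a)=O(\log n)$. With (15), this proves the first assertion.

If $y=o$ is high, then $i<\tau(o)$, and $N_o\le|A|\le W_o$ by (9) and the last display. Hence
$$\mathrm{dep}(\hat a)\le O(1)+\log(W_o/N_o).$$
With (14) and (15), this proves the second assertion. ∎

By Lemmas 8 and 10, all runs with a high origin together contain $O(L\log n)$ vertices.

It remains to treat a run that begins the walk. Group its vertices by the point $z=\mathrm{anc}_{k_t}(o)$. By (N2) there are at most $1+\log n$ groups, and each is consecutive. By Lemma 9 and (N1), every $v_t$ in the group of $z$ satisfies $\|v_t-z\|\le8^{k_t+\kappa+4}$.

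- Suppose $\tau(z)>a$. Then this is the last group, since all $k_t<a$. By Lemma 10 it has $O(L\log n)$ vertices.
- Suppose $\tau(z)\le a$. If $k_t+L\le\tau(z)$, then $z$ is the guide of $v_t$ by (7). So $\tau(z)$ is a start level of $v_t$, and Lemma 7 shows that the next vertex has height greater than $\tau(z)-L$. Heights in the group strictly increase and are at most $\tau(z)$. The group therefore has at most $L+1$ vertices.

This run also has $O(L\log n)$ vertices. Altogether the walk visits $O(L\log n)$ bad vertices, and the query time is $O(cL^3\log n)$.

### 4.5 Construction time

The closest-pair distance is computable in $O(n\log n)$ time. Above some level $H=O(\log(\Delta/\epsilon))$, the nets contain only the root and all sets $V_i(v)$ are empty.

Using a grid at each level, the nets, the points $\pi_i(v)$ and the sets $V_i(v)$ take $O(\epsilon^{-d}\log n)$ time per point and level. Define the colors by grids on the faces of a cube, so that for each $\theta$ a direction is located in constant time. The kernels then take $O(\epsilon^{-d}L)$ time per point and level.

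Rule 1 gives $\mathrm{dep}_y(k)\le k$ for $k>0$. So only $M_0,\dots,M_H$ are needed, and each has $O(HL)$ elements in $(0,\tau(y))$. These sets, the pointers and the fans can be computed directly from their definitions in $c\cdot H^{O(1)}$ time per point. The total time is $\epsilon^{-d}nH^{O(1)}$. This proves Theorem 3. ∎

## 5. Lower bounds in Euclidean space

**Proposition 11.** Every PG on $n$ points has query time at least $\log n$. For $\epsilon\le1/2$, there is an $n$-point set in $\mathbb R^d$ on which every $(1+\epsilon)$-PG has maximum out-degree and query time $\Omega(\min\{n,\epsilon^{-(d-1)/2}\})$.

*Proof.* From a fixed start, at most $2^Q$ vertices can be reached with $Q$ evaluations. Indeed, if no hop is possible, only the start is reached. Otherwise the start has out-degree $k$ with $1\le k\le Q$, and by induction at most $1+k2^{Q-k}\le2^Q$ vertices are reached. Every point of $P$ must be reached when it is the query, so $Q\ge\log n$.

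For the second claim, take the origin together with $\Omega(\min\{n,\epsilon^{-(d-1)/2}\})$ unit vectors at pairwise distance at least $2\sqrt\epsilon$. Place any remaining points far away. For one of the unit vectors $x$, consider the query $q=(\frac12+\epsilon)x$. The origin is bad for this query. Any other chosen vector $x'$ satisfies
$$2\langle x',q\rangle\le(1+2\epsilon)(1-2\epsilon)<1,$$
so it is farther from $q$ than the origin is. The origin therefore needs an edge to every $x$, and a search that starts there must evaluate all of them. ∎

For fixed $\epsilon$, Theorem 3 is thus optimal in both size and query time. We do not determine the exact joint dependence of Euclidean query time on $n$ and $\epsilon$, or the optimal dependence of the total Euclidean edge count on $\epsilon$.
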